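\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\E{\mathbb E}
\newcommand\K{\mathbb K}
\newcommand\PP{\mathcal P}
\newcommand\sm{\smallsetminus}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\gen}{Span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Root polytopes, reflection subgroups, and optimal dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins and Postnikov proved, case by case, that the projection of a root polytope on the span of a parabolic subsystem lies in a dilation, by a factor smaller than $2$, of the root polytope of the subsystem. They asked for a uniform proof. We give one, and we find a uniform formula for the optimal factor, valid for all root subsystems. We then remove the crystallographic hypothesis. Again without any classification, we prove the sharp bound $2$ for all reflection subgroups of all finite real, complex, and quaternionic reflection groups, and we determine when it is attained.
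\end{abstract}
\maketitle

\section{Introduction}

Consider a finite irreducible crystallographic root system $\Phi$, scaled so that its long roots have squared length $2$, and a root subsystem $\Psi$ of $\Phi$. Write $\PP_\Phi$ and $\PP_\Psi$ for their convex hulls, the \emph{root polytopes}, and $\pi$ for the orthogonal projection on $U=\gen\Psi$. This paper is about the number
$$\kappa(\Phi,\Psi)=\min\{r\ge 0:\pi(\PP_\Phi)\subseteq r\cdot\PP_\Psi\}$$
and its analogue for other reflection groups.

Hopkins and Postnikov \cite[Lemma~2.10]{HP} proved that $\kappa(\Phi,\Psi)<2$ when $\Psi$ is \emph{parabolic}, that is, when $\Psi=\Phi\cap U$. This inequality underlies their positive formula for the symmetric Ehrhart-like polynomials of root system chip-firing. They verified it type by type, and the problem of proving it uniformly is posed in \cite{HP} and \cite{Ho}. The closest earlier work on this problem is by Cellini and Marietti \cite[Section~7]{CM}. They reduced it, uniformly, to one inequality $r_\al<2$ for each simple root $\al$, and checked these inequalities by means of the classification.

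Our notation is collected in Section~\ref{sec:notation}.

In Section~\ref{sec:roots}, we compute, for each root $\ga\notin\Psi$, the smallest dilation of $\PP_\Psi$ that contains $\pi(\ga)$. For a long root, the factor is just $|\pi(\ga)|^2$.

In Section~\ref{sec:hp}, we deduce that, for every root subsystem $\Psi$, parabolic or not,
$$\kappa(\Phi,\Psi)=\max\{1,\,2-d^2\},$$
where $d$ is the distance from $U$ to the set of long roots outside $\Psi$ (Theorem~\ref{thm:main}). This solves the problem of Hopkins and Postnikov, and gives a uniform proof of $r_\al<2$.

In Section~\ref{sec:lattice}, we show that, for a proper parabolic subsystem, $d$ is the minimal length of a nonzero vector in the projection of the coroot lattice on $U^\perp$. This expresses $\kappa(\Phi,\Psi)$ through the fundamental weights $\omega_\al$. In particular, the best constant that works for all parabolic subsystems of $\Phi$ is
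$$\max\Big\{1,\ 2-\frac1{\max_\al|\omega_\al|^2}\Big\}$$
(Theorem~\ref{thm:weights}). We also obtain a uniform proof of \cite[Proposition~4.14]{CM}, the other uniform statement of that paper whose proof required a case analysis.

In Section~\ref{sec:groups}, we pass to an arbitrary finite reflection group over $\mathbb R$, $\mathbb C$, or $\mathbb H$, with roots of length $1$. We prove that $\kappa\le 2$ for every reflection subgroup, characterize equality, and obtain $\kappa<2$ for every parabolic subgroup (Theorem~\ref{thm:groups}). There are no Cartan integers here, and we replace them with an average over Galois conjugates. This device is borrowed from Burnside's proof that a nonlinear irreducible character has a zero (see \cite[Chapter~3]{I}).

In Section~\ref{sec:coxeter}, we show that, among the irreducible Coxeter groups of finite rank, exactly the finite and affine ones admit a finite dilation factor. Section~\ref{sec:values} lists the optimal constants.

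The classification is used only for the numerical values in Section~\ref{sec:values}, on which nothing else depends.

\section{Notation and conventions}\label{sec:notation}

Until the end of Section~\ref{sec:lattice}, $\Phi$ is a finite reduced irreducible crystallographic root system spanning a Euclidean space $\E$, with scalar product $(\cdot\,,\cdot)$ and norm $|\cdot|$. The long roots have squared length $2$, and all roots count as long when there is only one length. We use the following symbols:
$$
\begin{array}{l@{\qquad}l}
\Pi,\ W,\ \theta & \text{a simple system, the Weyl group, the highest root},\\
\Phi_\ell & \text{the set of long roots},\\
\be^\vee=2\be/|\be|^2 & \text{the coroot of $\be$, so that $\ga^\vee=\ga$ for $\ga\in\Phi_\ell$},\\
Q^\vee & \text{the lattice generated by the coroots},\\
\omega_\al,\ \check\omega_\al\ \ (\al\in\Pi) & \text{the bases dual to $\Pi^\vee$ and to $\Pi$, respectively},\\
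\Phi\la J\ra & \text{the subsystem $\Phi\cap\gen J$, for $J\subseteq\Pi$},\\
\Phi_\al & \text{the subsystem $\Phi\la\Pi\sm\{\al\}\ra$}.
\end{array}
$$

A \emph{root subsystem} is a nonempty subset $\Psi\subseteq\Phi$ that is stable under the reflections $s_\be$, $\be\in\Psi$. We do not require it to be additively closed. Once $\Psi$ is fixed, $U$ is its span, $\pi$ and $\pi^\perp$ are the orthogonal projections on $U$ and $U^\perp$, and
$$\|x\|_\Psi=\min\{r\ge0:x\in r\cdot\PP_\Psi\}\qquad(x\in U).$$
This is a norm on $U$, and $\kappa(\Phi,\Psi)=\max_{\ga\in\Phi}\|\pi(\ga)\|_\Psi$.

We need two standard facts (see \cite[Chapter~VI, \S1]{Bou}). First, if $\be$ and $\ga$ are nonproportional roots, then
\begin{equation}\label{eq:cartan}
|(\be,\ga)|\in\big\{0,\ \tfrac12\max\{|\be|^2,|\ga|^2\}\big\}.
\end{equation}
Indeed, the product of the integers $|(\be,\ga^\vee)|$ and $|(\ga,\be^\vee)|$ is less than $4$, so the smaller one is $0$ or $1$. Second,
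\begin{equation}\label{eq:long}
\PP_\Phi=\conv(W\cdot\theta)=\conv(\Phi_\ell),
\end{equation}
since $\theta$ is long and, for each dominant $y$, the function $(y,\cdot)$ attains its maximum over $\Phi$ at $\theta$.

\section{Root subsystems and projections of roots}\label{sec:roots}

Let $\Psi$ be a root subsystem of $\Phi$, with irreducible components $\Psi_1,\dots,\Psi_k$. Let $\pi_j$ be the orthogonal projection on $\gen\Psi_j$, so that $\pi=\pi_1+\dots+\pi_k$. Denote by $\Psi_j^*$ the set of roots of maximal length in $\Psi_j$, and by $l_j$ their squared length.

The following identity is classical.

\begin{lem}\label{lem:frame}
For each $j$, there is a real number $a_j>0$ such that
$$\pi_j(x)=a_j\sum_{\be\in\Psi_j^*}(x,\be)\,\be\qquad\text{for all }x\in\E.$$
\end{lem}

\begin{proof}
The sum defines a nonzero positive semidefinite operator that vanishes on $\Psi_j^\perp$ and commutes with the Weyl group of $\Psi_j$. This group is irreducible on $\gen\Psi_j$, so the operator has a single eigenvalue there.
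\end{proof}

\begin{thm}\label{thm:root}
Let $\ga\in\Phi\sm\Psi$. Then
$$\|\pi(\ga)\|_\Psi=\sum_{j=1}^k\frac{2\,|\pi_j(\ga)|^2}{\max\{|\ga|^2,l_j\}}\ \le\ \frac{2\,|\pi(\ga)|^2}{|\ga|^2}.$$
In particular, if $\ga$ is long, then
\begin{equation}\label{eq:exact}
\|\pi(\ga)\|_\Psi=|\pi(\ga)|^2=2-|\pi^\perp(\ga)|^2 .
\end{equation}
\end{thm}

\begin{proof}
Set $b_j=\frac12\max\{|\ga|^2,l_j\}$. No root of $\Psi$ is proportional to $\ga$. Hence \eqref{eq:cartan} gives $|(\ga,\be)|\le b_j$ for $\be\in\Psi_j$, and $|(\ga,\be)|\in\{0,b_j\}$ for $\be\in\Psi_j^*$. By Lemma~\ref{lem:frame}, and since $\|\be\|_\Psi\le1$ for $\be\in\Psi$,
$$\|\pi_j(\ga)\|_\Psi\le a_j\sum_{\be\in\Psi_j^*}|(\ga,\be)|
=\frac{a_j}{b_j}\sum_{\be\in\Psi_j^*}(\ga,\be)^2=\frac{|\pi_j(\ga)|^2}{b_j}.$$
Summing over $j$, we get $\|\pi(\ga)\|_\Psi\le\sum_j|\pi_j(\ga)|^2/b_j$.

Conversely, let $y=\sum_j\pi_j(\ga)/b_j$. For $\be\in\Psi_j$, we have $(y,\be)=(\ga,\be)/b_j\le1$. Thus $(y,\cdot)\le1$ on $\PP_\Psi$, and
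$$\|\pi(\ga)\|_\Psi\ge(y,\pi(\ga))=\sum_j\frac{|\pi_j(\ga)|^2}{b_j}.$$
The remaining assertions follow because $b_j\ge|\ga|^2/2$, and $b_j=1$ when $\ga$ is long.
\end{proof}

\section{The problem of Hopkins and Postnikov}\label{sec:hp}

For a root subsystem $\Psi$, set
$$d(\Psi)=\min\{|\pi^\perp(\ga)|:\ga\in\Phi_\ell\sm\Psi\},$$
with $d(\Psi)=\infty$ if $\Psi$ contains all long roots.

\begin{thm}\label{thm:main}
For every root subsystem $\Psi$ of $\Phi$,
$$\kappa(\Phi,\Psi)=\max\{1,\ 2-d(\Psi)^2\}.$$
Hence $\kappa(\Phi,\Psi)\le2$, with equality if and only if $U$ contains a long root that is not in $\Psi$. In particular, $\kappa(\Phi,\Psi)<2$ whenever $\Psi$ is parabolic.
\end{thm}

\begin{proof}
We have $\kappa(\Phi,\Psi)\ge1$, because $\PP_\Psi\subseteq\pi(\PP_\Phi)$. By \eqref{eq:long}, $\kappa(\Phi,\Psi)$ is the maximum of $\|\pi(\ga)\|_\Psi$ over $\ga\in\Phi_\ell$. This norm is at most $1$ if $\ga\in\Psi$, and is given by \eqref{eq:exact} otherwise.
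\end{proof}

Suppose that $\Phi$ has rank at least $2$, and take $\Psi=\Phi_\al$. By \cite[Proposition~7.4]{CM}, the number $r_\al$ of Cellini and Marietti equals $\|\pi(\al)\|_{\Phi_\al}$. The next result replaces their final case analysis.

\begin{cor}\label{cor:ralpha}
For every $\al\in\Pi$,
$$r_\al\le 2-\frac{2}{|\al|^2\,|\check\omega_\al|^2}<2,$$
and the first inequality is an equality if $\al$ is long.
\end{cor}

\begin{proof}
We have $\pi^\perp(\al)=\check\omega_\al/|\check\omega_\al|^2$, so $|\pi(\al)|^2=|\al|^2-1/|\check\omega_\al|^2$. Now apply Theorem~\ref{thm:root}.
\end{proof}

\begin{rem}\label{rem:integrality}
Let $Q$ be the root lattice, $\lambda$ a dominant weight, $P_\lambda=\conv(W\cdot\lambda)$, and $U$ a subspace spanned by roots. Hopkins and Postnikov prove that
\begin{equation}\label{eq:integrality}
\pi^\perp(P_\lambda)\cap\pi^\perp(\lambda+Q)=\pi^\perp\big(P_\lambda\cap(\lambda+Q)\big)
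\end{equation}
\cite[Lemma~1.5]{HP}, and ask for a uniform proof of this identity too. Their deduction of \eqref{eq:integrality} from the bound $\kappa<2$ is uniform. Thus Theorem~\ref{thm:main} also answers this question.
\end{rem}

\section{Projections of the coroot lattice}\label{sec:lattice}

Let $S$ be a nonempty proper subset of $\Pi$ and let $\Psi=\Phi\la\Pi\sm S\ra$. Every proper parabolic subsystem is $W$-conjugate to one of this form \cite[Chapter~VI, \S1.7]{Bou}. Set
$$\Lambda_S=\pi^\perp(Q^\vee),\qquad G_S=\big((\omega_\al,\omega_{\al'})\big)_{\al,\al'\in S}.$$
The vectors $\pi^\perp(\al^\vee)$, $\al\in S$, generate $\Lambda_S$ and form the basis of $U^\perp$ dual to $\{\omega_\al:\al\in S\}$. So $\Lambda_S$ is a lattice with Gram matrix $G_S^{-1}$. It contains the set of nonzero vectors
$$R_S=\pi^\perp(\Phi_\ell\sm\Psi).$$

We recall, with proofs, two known facts from the theory of minuscule weights. This theory also plays a central role in \cite{HP}.

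\begin{lem}\label{lem:minuscule}
Let $\mu\in Q^\vee$.
\begin{enumerate}
\item If $\mu$ has minimal length in $(\mu+U)\cap Q^\vee$, then $(\mu,\be)\le1$ for all $\be\in\Psi$.
\item If $\mu\ne0$, then $(\mu,\ga)\ge2$ for some $\ga\in\Phi_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from $|\mu-\be^\vee|^2=|\mu|^2-|\be^\vee|^2\big((\mu,\be)-1\big)$.

(2) Write $\mu=\be_1^\vee+\dots+\be_m^\vee$, with $\be_i\in\Phi$ and $m$ minimal. The sum of two coroots with negative scalar product is a coroot or zero, so $(\be_i^\vee,\be_1)\ge0$ for all $i$. Hence $(\mu,\be_1)\ge2$, and we conclude by \eqref{eq:long}.
\end{proof}

The next proof needs the exact value \eqref{eq:exact}, and not only the bound $2$.

\begin{pro}\label{pro:lattice}
For each nonzero $v\in\Lambda_S$, there is $u\in R_S$ such that $(v,u)\ge|u|^2$. In particular, every shortest nonzero vector of $\Lambda_S$ belongs to $R_S$.
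\end{pro}

\begin{proof}
Choose $\mu\in Q^\vee$ of minimal length with $\pi^\perp(\mu)=v$. By Lemma~\ref{lem:minuscule}, we have $(\mu,\cdot)\le1$ on $\PP_\Psi$, and there is a long root $\ga$ with $(\mu,\ga)\ge2$. Then $\ga\notin\Psi$, so $u=\pi^\perp(\ga)$ belongs to $R_S$. By \eqref{eq:exact},
$$(v,u)=(\mu,\ga)-(\mu,\pi(\ga))\ge2-\|\pi(\ga)\|_\Psi=|u|^2 .$$
This inequality can be rewritten as $|v|^2\ge|u|^2+|v-u|^2$. If $v$ is shortest, it forces $v=u$.
\end{proof}

\begin{rem}
The Voronoi cell of $\Lambda_S$ is defined in $U^\perp$ by the inequalities $2(x,v)\le|v|^2$, $v\in\Lambda_S$. With $u$ as above, the inequality for $v$ follows from those for $u$ and $v-u$. By induction on $|v|$, those with $v\in R_S$ suffice. This extends to all parabolic projections the classical fact that the Voronoi cell of a root lattice is cut out by the roots \cite[Chapter~21]{CS}.
\end{rem}

Denote by $\kappa(\Phi)$ the maximum of $\kappa(\Phi,\Psi)$ over all parabolic subsystems $\Psi$.

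\begin{thm}\label{thm:weights}
Let $\Phi$ have rank at least $2$.
\begin{enumerate}
\item For $\emptyset\ne S\subsetneq\Pi$,
$$\kappa(\Phi,\Phi\la\Pi\sm S\ra)=\max\Big\{1,\ 2-\min_{0\ne z\in\mathbb Z^S}z^{\mathsf T}G_S^{-1}z\Big\}.$$
\item For every $\al\in\Pi$, long or short, $\kappa(\Phi,\Phi_\al)=\max\{1,\ 2-1/|\omega_\al|^2\}$.
\item $\kappa(\Phi)=\max\{1,\ 2-1/\max_{\al\in\Pi}|\omega_\al|^2\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pro:lattice}, $d(\Psi)$ is the minimal length of a nonzero vector of $\Lambda_S$. So (1) follows from Theorem~\ref{thm:main}, and (2) is the case $S=\{\al\}$.

If $0\ne v\in\Lambda_S$, then $(v,\omega_\al)$ is a nonzero integer for some $\al\in S$, whence $|v|\ge1/|\omega_\al|$. Therefore the maximum defining $\kappa(\Phi)$ is attained at some $\Phi_\al$, and (3) follows from (2).
\end{proof}

We end the section with a uniform proof of a criterion of Cellini and Marietti. The \emph{lacing number} of $\Phi$ is the largest ratio between the squared lengths of two roots.

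\begin{cor}[{\cite[Proposition~4.14]{CM}}]
Let $\be=\sum_{\al\in\Pi}c_\al\al$ be a root outside $U$. Then $\be+U$ contains a long root if and only if the lacing number divides $c_\al$ for each short $\al\in S$.
\end{cor}

\begin{proof}
We have $\pi^\perp(\be)=\sum_{\al\in S}\frac12|\al|^2c_\al\,\pi^\perp(\al^\vee)$. So the divisibility condition says that $\pi^\perp(\be)\in\Lambda_S$, and it is necessary because $\Phi_\ell\subseteq Q^\vee$.

Suppose that it holds. Apply \eqref{eq:integrality} to the root system $\Phi^\vee$, with $\lambda=\theta^\vee=\theta$. Since $P_\theta=\PP_\Phi$, we find $\mu\in\PP_\Phi\cap Q^\vee$ with $\pi^\perp(\mu)=\pi^\perp(\be)\ne0$. By Lemma~\ref{lem:minuscule}(2), $(\mu,\ga)\ge2$ for some long root $\ga$. As $|\mu|^2\le2=|\ga|^2$, we get $\mu=\ga$.
\end{proof}

\section{Finite reflection groups}\label{sec:groups}

Let $\K$ be $\mathbb R$, $\mathbb C$, or $\mathbb H$. In this section, $\E$ is a finite dimensional right $\K$-vector space with a positive definite Hermitian form $\la\cdot\,,\cdot\ra$, linear in the second variable. A \emph{reflection} is a unitary map $s$ of finite order such that the image of $1-s$ is a $\K$-line, called the \emph{root line} of $s$. We write $p_L$ for the orthogonal projection on a line $L$. If $\ga$ is a unit vector in the root line $L$ of $s$, then
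\begin{equation}\label{eq:reflection}
p_L(x)=\ga\la\ga,x\ra,\qquad(1-s)(x)=\ga\,(1-\zeta)\la\ga,x\ra,
\end{equation}
where $\zeta\in\K\sm\{1\}$ has the same order as $s$.

Let $G$ be a finite group generated by reflections, and let $H\ne\{1\}$ be a subgroup generated by reflections. Neither group needs to be irreducible. Let $\mathcal L$ be the set of root lines of the reflections in $H$, and $\Phi_H$ the set of unit vectors in these lines. Define $\Phi_G$ in the same way. As before, $\pi$ is the orthogonal projection on $U=\gen\Phi_H$. Let $\|\cdot\|_H$ be the norm on $U$ with unit ball $\conv(\Phi_H)$, and set
$$\kappa(G,H)=\min\{r\ge0:\pi(\conv\Phi_G)\subseteq r\cdot\conv\Phi_H\}=\max_{\ga\in\Phi_G}\|\pi(\ga)\|_H.$$
We call $H$ \emph{parabolic} if it contains every reflection of $G$ whose root line lies in $U$. For $\K=\mathbb R$, the group $G$ is an arbitrary finite Coxeter group, and $\conv(\Phi_G)$ is the root polytope of its unit root system.

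We start with the analogue of Lemma~\ref{lem:frame}. It is essential that the coefficients are rational.

\begin{lem}\label{lem:frame2}
There are positive rational numbers $w_L$ such that $\pi=\sum_{L\in\mathcal L}w_L\,p_L$.
\end{lem}

\begin{proof}
Let $\mathcal L_1,\dots,\mathcal L_k$ be the connected components of the graph on $\mathcal L$ in which nonorthogonal lines are adjacent. Their spans $U_1,\dots,U_k$ are mutually orthogonal, with sum $U$. Each reflection of $H$ preserves each $U_j$, so $H$ permutes each $\mathcal L_j$.

Hence the self-adjoint $\K$-linear operator $T_j=\sum_{L\in\mathcal L_j}p_L$ commutes with $H$. It therefore preserves every $L\in\mathcal L_j$, and acts on it as a real scalar. Nonorthogonal eigenvectors have the same eigenvalue, so $T_j$ is a scalar on $U_j$. Taking traces, we find that this scalar is $|\mathcal L_j|/\dim_\K U_j$. Since $T_j$ vanishes on $U_j^\perp$, we can take $w_L=\dim_\K U_j/|\mathcal L_j|$ for $L\in\mathcal L_j$.
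\end{proof}

Let $F\subseteq\mathbb C$ be the field generated by the $|G|$-th roots of unity, and let $\Gamma$ be its Galois group over $\mathbb Q$. For $x\in F$, set
$$M(x)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sigma(x).$$
The map $M$ is $\mathbb Q$-linear.

\begin{lem}\label{lem:conjugates}
Let $A$ be a subgroup of $G$, and let $\pi_A$ be the orthogonal projection on the orthogonal complement of its fixed space. For each $\ga\in\Phi_G$, the number $|\pi_A(\ga)|^2$ belongs to $F$, and all its conjugates lie in the real interval $[0,1]$.
\end{lem}

\begin{proof}
The element $e_A=1-\frac1{|A|}\sum_{a\in A}a$ of $\mathbb QG$ acts as an orthogonal projection in every unitary representation of $G$. It acts on $\E$ as $\pi_A$. Let $B$ be the subgroup generated by a reflection with root line $L=\ga\K$, so that $\pi_B=p_L$.

Let $\chi$ be the character of $\E$, viewed as a real representation, and let $m=\dim_{\mathbb R}\K$. The line $L$ has a real orthonormal basis consisting of $m$ scalar multiples of $\ga$, and $\pi_A$ is $\K$-linear. Hence
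$$\chi(e_B)=m,\qquad\chi(e_Be_A)=m\,|\pi_A(\ga)|^2 .$$
In particular, $|\pi_A(\ga)|^2\in F$.

For $\sigma\in\Gamma$, the function $\sigma\circ\chi$ is the character of a complex unitary representation of $G$. Any two orthogonal projections $P,P'$ satisfy $0\le\tr(PP')\le\tr(P)$. Thus $0\le\sigma(\chi(e_Be_A))\le\sigma(\chi(e_B))=m$.
\end{proof}

For $\be,\ga\in\Phi_G$, Lemma~\ref{lem:conjugates} applies both to $|\pi(\ga)|^2$ and to $|\la\be,\ga\ra|^2=|p_{\be\K}(\ga)|^2$. In a Weyl group, the latter number is either $0$ or at least $1/4$. This fails in general, but it remains true on average.

\begin{lem}\label{lem:quarter}
Let $\be,\ga\in\Phi_G$, and suppose that $c=|\la\be,\ga\ra|^2$ is not zero. Then $M(c)\ge1/4$, with equality only if $c=1/4$.
\end{lem}

\begin{proof}
Let $s,s'\in G$ be reflections with root lines $\ga\K$ and $\be\K$, and let $\zeta,\zeta'$ be the corresponding scalars in \eqref{eq:reflection}. The operator $T=(1-s)(1-s')$ satisfies
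$$T(\ga a)=\ga\,q\,a\quad(a\in\K),\qquad\text{where }\ q=(1-\zeta)\la\ga,\be\ra(1-\zeta')\la\be,\ga\ra .$$
So, on the real vector space $\ga\K$, the operator $T$ is $|q|$ times an isometry, and it has a complex eigenvalue $z$ with $|z|=|q|$. Since $T$ represents an element of $\mathbb ZG$, the number $z$ is an algebraic integer. Therefore
$$z\bar z=|1-\zeta|^2\,|1-\zeta'|^2\,c^2$$
is a nonzero algebraic integer.

Each of the first two factors has the form $2-\eta-\eta^{-1}$, with $\eta$ a complex $|G|$-th root of unity. So it belongs to $F$, and its conjugates lie in $[0,4]$. Taking the norm from $F$ to $\mathbb Q$, we obtain
$$1\le\prod_{\sigma\in\Gamma}16\,\sigma(c)^2 .$$
The numbers $\sigma(c)$ are positive by Lemma~\ref{lem:conjugates}, and we have shown that their geometric mean is at least $1/4$. Both assertions follow from the inequality between the arithmetic and geometric means, with its case of equality.
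\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be a finite reflection group over $\mathbb R$, $\mathbb C$, or $\mathbb H$, and let $H$ be a nontrivial reflection subgroup.
\begin{enumerate}
\item For $\ga\in\Phi_G$ and $t=|\pi(\ga)|^2$, we have
$$\|\pi(\ga)\|_H\le2\sqrt{t\,M(t)}\le2\,|\pi(\ga)| .$$
\item We have $\kappa(G,H)\le2$. Equality holds if and only if there is $\ga\in\Phi_G\cap U$ such that $|\la\be,\ga\ra|\in\{0,\frac12\}$ for all $\be\in\Phi_H$.
\item If $H$ is parabolic, then $\kappa(G,H)<2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $L\in\mathcal L$, set $c_L=|p_L(\ga)|^2$. By Lemma~\ref{lem:frame2}, $t=\sum_Lw_Lc_L$. As the $w_L$ are rational, Lemmas~\ref{lem:quarter} and~\ref{lem:conjugates} give
\begin{equation}\label{eq:support}
\sum_{L:\,c_L\ne0}w_L\ \le\ 4\sum_Lw_L\,M(c_L)=4M(t)\le4 .
\end{equation}
The vector $p_L(\ga)$ is $\sqrt{c_L}$ times an element of $\Phi_H$. By Lemma~\ref{lem:frame2} and the Cauchy--Schwarz inequality,
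$$\|\pi(\ga)\|_H\le\sum_Lw_L\sqrt{c_L}\le\Big(\sum_Lw_Lc_L\Big)^{1/2}\Big(\sum_{L:\,c_L\ne0}w_L\Big)^{1/2}\le2\sqrt{t\,M(t)}\le2\sqrt t .$$

(2) The bound follows from (1). Suppose that $\|\pi(\ga)\|_H=2$. Then $t=1$, so $\ga\in U$, and equality holds throughout \eqref{eq:support}. By Lemma~\ref{lem:quarter}, every nonzero $c_L$ equals $1/4$.

Conversely, let $\ga$ be as in the statement. The real linear function $2\operatorname{Re}\la\ga,\cdot\ra$ is at most $1$ on $\Phi_H$ and equals $2$ at $\ga=\pi(\ga)$. Hence $\|\pi(\ga)\|_H\ge2$.

(3) If $H$ is parabolic, then each $\ga\in\Phi_G\cap U$ belongs to $\Phi_H$, and the condition in (2) fails for $\be=\ga$.
\end{proof}

\begin{rem}
For none of the three choices of $\K$ can the number $2$ in (3) be lowered. Indeed, for the symmetric groups $G=S_{2n}$ and $H=S_n\times S_n$, with $n\ge2$, Theorem~\ref{thm:weights}(2) gives $\kappa(G,H)=2-2/n$ over $\mathbb R$. Extending scalars to $\K$ does not change the norm $\|\cdot\|_H$ of a real vector, as one sees by taking real parts.

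Also, some condition on the lengths of the roots is necessary. If we shrink the short roots of $\mathrm B_2$ and project on the span of one of them, the dilation factor tends to infinity.
\end{rem}

\section{Infinite Coxeter groups}\label{sec:coxeter}

Let $W$ be an irreducible Coxeter group of finite rank in its geometric representation $\E$ (see \cite[Chapter~V, \S4]{Bou}). Denote by $(\cdot\,,\cdot)$ the invariant form, by $\Pi$ the basis of unit simple roots, and by $\Phi=W\cdot\Pi$ the root system. The form is positive semidefinite if and only if $W$ is finite or affine.

Let $J\subseteq\Pi$ be nonempty and generate a finite subgroup, with root system $\Psi$. The form is positive definite on $U=\gen J$, so the orthogonal projection $\pi$ on $U$ is defined. So is $\kappa(\Phi,\Psi)=\sup_{\ga\in\Phi}\|\pi(\ga)\|_\Psi$, which may now be infinite.

\begin{pro}
We have $\kappa(\Phi,\Psi)<2$ if $W$ is finite, $\kappa(\Phi,\Psi)\le2$ if $W$ is affine, and $\kappa(\Phi,\Psi)=\infty$ in all other cases.
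\end{pro}

\begin{proof}
The finite case is Theorem~\ref{thm:groups}(3). Let $\E'$ be the quotient of $\E$ by the radical of the form. If $W$ is affine, then it acts on the Euclidean space $\E'$ through a finite reflection group. Moreover, $U$ embeds in $\E'$ and $\pi$ factors through $\E'$. So Theorem~\ref{thm:groups}(2) applies.

It remains to show that the form is positive semidefinite whenever $\pi(\Phi)$ is bounded. The vectors $x\in\E$ such that $(x,\cdot)$ is bounded on $\Phi$ form a $W$-stable subspace, which in this case contains $J$. If a $W$-stable subspace contains $\al\in\Pi$, then it contains each neighbour $\al'$ of $\al$, since $s_{\al'}(\al)-\al$ is a nonzero multiple of $\al'$. So this subspace is $\E$.

It follows that $W$ acts on $\E'$ through a bounded group, and therefore preserves a positive definite form $[\cdot\,,\cdot]$ on $\E'$. Write $(x,y)=[Tx,y]$. The self-adjoint operator $T$ commutes with the simple reflections. Hence the image of each $\al\in\Pi$ is an eigenvector of $T$, with eigenvalue $1/[\al,\al]>0$. These images span $\E'$, so $T$ is positive definite.
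\end{proof}

The value $2$ occurs in type $\widetilde{\mathrm D}_4$, when $J$ consists of the four leaves.

\section{Explicit values}\label{sec:values}

For a crystallographic root system, Theorem~\ref{thm:weights}(3) gives $\kappa(\Phi)$ from the following data, which are read from the tables of \cite{Bou}:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccccc}
\Phi&\mathrm A_n&\mathrm B_n&\mathrm C_n&\mathrm D_n&\mathrm E_6&\mathrm E_7&\mathrm E_8&\mathrm F_4&\mathrm G_2\\\hline
\max_\al|\omega_\al|^2&\frac{\lfloor(n+1)^2/4\rfloor}{n+1}&n-1&\frac n2&n-2&6&12&30&6&2
\end{array}
$$
Here $n\ge2$, and $n\ge4$ in type $\mathrm D$. This explains the extreme values met in the case analyses, such as $59/30=2-1/30$ for $\mathrm E_8$ and $11/6=2-1/6$ for $\mathrm F_4$ in \cite[Section~7]{CM}. For a short root $\al$, the optimal factor can be larger than $\max\{1,r_\al\}$. For instance, in $\mathrm F_4$ we have $r_{\al_3}=7/6$, while $|\omega_3|^2=3$ and $\kappa(\Phi,\Phi_{\al_3})=5/3$.

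We complete the list with the remaining irreducible finite Coxeter groups, taken with unit roots. Let $\tau=(1+\sqrt5)/2$.

\begin{pro}
We have $\kappa(\mathrm I_2(m))=1$, $\kappa(\mathrm H_3)=\frac12+\frac\tau2$, and $\kappa(\mathrm H_4)=\frac23+\frac\tau2$.
\end{pro}

\begin{proof}
Let $\rho(\Psi)$ be the inverse square of the inradius of $\PP_\Psi$, so that $\kappa(\Phi,\Psi)^2\le\rho(\Psi)$. The norm $\|\cdot\|_\Psi$ is the sum of the norms of the components, and hence $\rho$ is additive over components. We have
$$\rho(\mathrm A_1)=1,\quad\rho(\mathrm A_2)=\tfrac43,\quad\rho(\mathrm I_2(5))<1.11,\quad\rho(\mathrm A_3)=2,\quad\rho(\mathrm H_3)<1.39.$$
This settles the dihedral case. Since $(\frac12+\frac\tau2)^2>1.7$ and $(\frac23+\frac\tau2)^2>2.17$, it only remains to consider $\mathrm A_1\times\mathrm A_1$ in $\mathrm H_3$ and $\mathrm A_1\times\mathrm A_2$ in $\mathrm H_4$. Let $\ga\in\Phi\sm\Psi$. The absolute values of its scalar products with the roots of $\Psi$ lie in $C=\{0,\frac1{2\tau},\frac12,\frac\tau2\}$.

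In the first case, $\|\pi(\ga)\|_\Psi=a+a'$ with $a,a'\in C$ and $a^2+a'^2\le1$. So $a+a'\le\frac12+\frac\tau2$.

In the second case, we may take $\ga$ dominant for $\Psi$. Let $a$ be its scalar product with the simple root of $\mathrm A_1$, and let $p\ge q$ be those with the simple roots of $\mathrm A_2$. Then $a,p,q,p+q\in C$, and
$$\|\pi(\ga)\|_\Psi=a+\tfrac23(2p+q),\qquad|\pi(\ga)|^2=a^2+\tfrac43(p^2+pq+q^2)\le1 .$$
If $(p,q)=(\frac\tau2,0)$, then $a\le\frac1{2\tau}$. If $(p,q)=(\frac12,\frac1{2\tau})$, then $a\le\frac12$. For both pairs, the norm is less than $1.39$. Otherwise $q=0$ and $p\le\frac12$, and the norm is at most $\frac23+\frac\tau2$.

In both types, the bound is attained by the simple root outside $\Psi$.
\end{proof}

\end{document}
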